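\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\cO}{\mathcal O}\newcommand{\PP}{\mathbf P}\newcommand{\ZZ}{\mathbf Z}
\newcommand{\rH}{\mathrm H}\newcommand{\rT}{\mathrm T}\newcommand{\rL}{\mathrm L}
\newcommand{\RG}{\mathrm R\Gamma}\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\dlog}{dlog}

\title{A Calabi--Yau threefold which lifts modulo $p^2$ and no further}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a Calabi--Yau threefold in characteristic $2$, in the category of algebraic spaces, which lifts to an Artinian local ring exactly when $4=0$ in that ring. Its Hodge--de Rham spectral sequence degenerates. Hence, in this category, neither degeneration nor liftability modulo $p^2$ forces a Calabi--Yau threefold to lift to characteristic $0$. In the positive direction, we bound the dimension of the deformation space of every projective Calabi--Yau threefold from below in terms of its third Betti number. It follows that a rigid one lifts to characteristic $0$ if and only if $b_3\neq0$.
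\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, with Witt ring $W$. Every K3 surface over $k$ lifts to characteristic $0$ \cite{Del}. Calabi--Yau threefolds need not: the first counterexamples are due to Hirokado \cite{Hir} and Schr\"oer \cite{Schr}, and Ekedahl showed that these already fail to lift to $W_2=W/p^2$ \cite{Eke}. Schoen \cite{Sch09} and Cynk--van Straten \cite{CvS} found many more, most of them algebraic spaces, as small resolutions of nodal threefolds.

Several positive results suggest that the first obstruction could be the decisive one. Brantner--Taelman prove that deformations are unobstructed when the Hodge--de Rham spectral sequence degenerates and crystalline cohomology is torsion-free \cite{BT}. Calabi--Yau varieties of finite height lift to $W_2$ by a theorem of Yobuko \cite{Yob}, and Takamatsu continues the lift to $W$ for threefolds in odd characteristic \cite{Tak}.

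This paper addresses two questions. Does a Calabi--Yau threefold which lifts to $W_2$ lift to characteristic $0$? What can be said about lifting with no hypothesis on height, torsion or degeneration?

\subsection{Statement of results}
By a \emph{Calabi--Yau threefold} we mean a connected smooth proper algebraic space $X/k$ of dimension $3$ with $\omega_X\simeq\cO_X$ and $\rH^1(X,\cO_X)=\rH^2(X,\cO_X)=0$. Our main result answers the first question negatively.

\begin{mainthm}\label{A}
Suppose $p=2$. There is a Calabi--Yau threefold $Y/k$ with the following properties:
\begin{enumerate}
\item $Y$ lifts to an Artinian local $W$-algebra $A$ with residue field $k$ if and only if $4=0$ in $A$. In particular, $Y$ lifts to $W_2$, does not lift to $W_3$, and has no formal lift to characteristic $0$.
\item $\rH^0(Y,\rT_Y)=0$, and the conjugate and Hodge--de Rham spectral sequences of $Y$ degenerate.
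\end{enumerate}
\end{mainthm}

\begin{remark}
The space $Y$ is built from small resolutions chosen \'etale locally. We have not obtained a projective example, so the first question is not settled here for projective threefolds.
\end{remark}

For the second question, let $R$ denote the miniversal deformation ring of $X$ over $W$, and put
\[\delta(X)=\tfrac12 b_3(X)+h^0(\rT_X)-1.\]

\begin{mainthm}\label{B}
Let $X$ be any projective Calabi--Yau threefold over $k$, in any characteristic $p>0$, and let $h=h^1(\rT_X)$.
\begin{enumerate}
\item There is a presentation $R\cong W[[t_1,\dots,t_h]]/(f_1,\dots,f_{h-\delta(X)})$. Hence every irreducible component of $\Spec R/p$ has dimension at least $\delta(X)$.
\item If some component of $\Spec R/p$ has dimension $\delta(X)$, then $X$ has a smooth projective lift to a finite extension of $W$. If every component does, then $R$ is a complete intersection, flat over $W$.
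\end{enumerate}
\end{mainthm}

Call $X$ \emph{rigid} if $R/p$ is Artinian; this holds, for instance, when $\rH^1(X,\rT_X)=0$.

\begin{corollary}\label{C}
A rigid projective Calabi--Yau threefold lifts to characteristic $0$ if and only if $b_3\neq0$. In that case $b_3=2$, there are no nonzero vector fields, and $R$ is finite and flat over $W$.
\end{corollary}

\subsection{Relation to other work}
Fibre products of rational elliptic surfaces were introduced as a source of Calabi--Yau threefolds by Schoen \cite{Sch88}, who later classified the semistable ones with $b_3=0$ \cite{Sch09}. Our $Y$ is an instance of his construction, applied to two of Beauville's surfaces \cite{Bea}. We claim no novelty for it as a space over $k$; Theorem~\ref{A} determines the rings to which it lifts. The idea that a small resolution obstructs lifting by forcing nodes to persist is due to Cynk--van Straten \cite{CvS}.

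The condition $b_3\neq0$ is part of a lifting criterion conjectured by Joshi, which fails in general by work of Lam \cite{Lam}. The proof of Theorem~\ref{B} follows Deligne's method of counting equations \cite{Del}. It uses a $p$-adic form of the principle, familiar from semiregularity \cite{Blo}, that cohomology classes which deform annihilate obstructions. The independence argument in Lemma~\ref{count} is modelled on the one for Chern classes of line bundles; cf.\ \cite{vdGK}.

\subsection{Outline of proof}
The modular curves $X(3)$ and $X_1(5)$ are projective lines with four cusps each. The cross-ratios of the cusps are roots of $x^2-x+1$ and $x^2+123x+1$ respectively, and these polynomials agree modulo $4$ but not modulo $8$. We can therefore align the singular fibres of the two universal elliptic surfaces over $W_2$ and resolve their fibre product there. Conversely, we show that any lift of the resolution comes from a pair of modular surfaces with aligned cusps.

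For Theorem~\ref{B}, we show that all obstruction classes are orthogonal to the image of $\rH^2(X,\ZZ_p(1))$ in $\rH^1(X,\Omega^1_X)$, and compute the dimension of this image.

\subsection{Organisation}
Section~\ref{s2} collects facts on nodes and their deformations. Section~\ref{s3} studies the two modular surfaces. In Section~\ref{s4} we construct $Y$ and prove Theorem~\ref{A}. The final section is independent of these and proves Theorem~\ref{B} and its corollary.

\subsection{Notation and conventions}
Throughout, $A$ is an Artinian local $W$-algebra with residue field $k$ and maximal ideal $\fm_A$. Lifts are flat, and carry an identification of their special fibre. We write $b_i$ for the $\ell$-adic Betti numbers, and $\mathrm B^1\subset\mathrm Z^1\subset\Omega^1$ for the sheaves of exact and closed forms.

\section{Deformations and small resolutions}\label{s2}

\subsection{Nodes of curves}\label{nodes}
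Recall that a flat family of nodal curves is given, \'etale locally at a node, by $uv=q$ for a function $q$ on the base. We use two consequences.

First, let $f\colon S\to\PP^1_A$ be such a family with $S$ smooth over $A$, and let $x$ be a node. Then $q$ reduces to a uniformiser modulo $\fm_A$. After rescaling $u$, the local equation is
\[uv=t-c_x,\]
where $t$ is a coordinate on the base and $c_x\in\PP^1(A)$. We call $c_x$ the \emph{critical value} at $x$.

Second, suppose that a family of genus one curves with a section has an $n$-gon as a fibre, with nodes $u_iv_i=q_i$. Then near this fibre
\begin{equation}\label{jq}
1/j=(\text{unit})\cdot q_1\cdots q_n.
\end{equation}
It suffices to check this on the versal deformation, whose base is regular. There $1/j$ vanishes only along the divisors $q_i=0$, and it vanishes simply because the generic fibre over each of them has a single node; cf.\ \cite{DR}.

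\subsection{Nodes of threefolds}
Let $Q=\{uv=u'v'\}\subset\mathbf A^4_{\ZZ}$ and let $\widetilde Q\to Q$ be the blow-up of $(u,u')$. Then $\widetilde Q$ is the total space of $\cO(-1)^{\oplus2}$ on $\PP^1$, and the map is an isomorphism away from the origin. The structure sheaf of $\widetilde Q$ pushes forward to $\bigoplus_m\mathrm{Sym}^m(\cO(1)^{\oplus2})$ on $\PP^1$. Its tangent bundle is an extension of the pullbacks of $\cO(2)$ and $\cO(-1)^{\oplus2}$. Thus, over any base ring,
\begin{equation}\label{local}
\RG(\widetilde Q,\cO)=\Gamma(Q,\cO),\qquad \rH^1(\widetilde Q,\rT)=0.
\end{equation}

\begin{lemma}[cf.\ \cite{Wahl}, \cite{CvS}]\label{contract}
Let $V/k$ be a threefold whose singularities are nodes, and let $\pi\colon Y\to V$ be \'etale locally the pullback of $\widetilde Q\to Q$. Every lift $Y_A$ of $Y$ induces a lift $V_A$ of $V$ which, at each node, is \'etale locally isomorphic to $Q_A$.
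\end{lemma}

\begin{proof}
By \eqref{local}, $\mathrm R\pi_*\cO_Y=\cO_V$. Induction on the length of $A$ shows that $\pi_*\cO_{Y_A}$ is the structure sheaf of a flat lift $V_A$.

Choose an affine \'etale neighbourhood $U$ of a node, with an \'etale map $U\to Q_k$ such that $Y\times_VU=U\times_Q\widetilde Q$. Let $U'\to Q_A$ be the \'etale lift of $U$. Flat base change and \eqref{local} give $\rH^1(Y\times_VU,\rT)=0$, so all lifts of $Y\times_VU$ to $A$ are isomorphic. The one induced by $Y_A$ is therefore $U'\times_Q\widetilde Q$. Taking global functions identifies $U'$ with the lift of $U$ induced by $V_A$.
\end{proof}

We also need the following form of Horikawa's costability theorem \cite{Hor}.

\begin{lemma}\label{costable}
Let $V$ be an effective divisor in a smooth $k$-variety $M$ with $\rH^2(M,\rT_M(-V))=0$. Then every lift $V_A$ of $V$ embeds in some lift $M_A$ of $M$, compatibly with $V\subset M$.
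\end{lemma}

\begin{proof}
Let $A\to B$ be surjective with kernel of length one, and suppose that $V_B\subset M_B$ has been constructed. Locally, $M_B$ lifts to $A$, and the embedding extends to $V_A$ by smoothness. Any two local solutions are locally isomorphic, because $\rT_M\to\rT_M|_V$ is surjective. Their sheaf of automorphisms is the kernel $\rT_M(-V)$. The obstruction to gluing thus lies in $\rH^2(M,\rT_M(-V))=0$.
\end{proof}

\section{Two modular elliptic surfaces}\label{s3}

In this section and the next, $p=2$.

\subsection{Aligning the cusps}
The polynomial $t^2-11t-1$ is separable modulo $2$, so it has two roots $\alpha,\beta\in W^\times$ with distinct reductions. The ratio $r=\beta/\alpha$ satisfies $r+r^{-1}=-123$. If $\zeta\in W$ is a primitive cube root of unity, then
\[\bigl(r-(1+\zeta)\bigr)\bigl(r-(1+\zeta^2)\bigr)=r^2-r+1=-124\,r.\]
The two factors on the left differ by a unit, so exactly one of them is a unit. We choose $\zeta$ so that it is the second. Setting $\beta'=\alpha(1+\zeta)$, we obtain
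\begin{equation}\label{four}
\beta-\beta'\in4W^\times.
\end{equation}

\begin{construction}\label{surfaces}
We define two semistable elliptic fibrations $f_i\colon\mathcal S_i\to\PP^1_W$, with $\mathcal S_i$ smooth and projective over $W$.
\begin{enumerate}
\item $\mathcal S_1$ is the Hesse pencil $x^3+y^3+z^3=3s\,xyz$, with coordinate $t=\alpha(s-1)/(\zeta-1)$ on the base. Its singular fibres are triangles over $s=\infty,1,\zeta,\zeta^2$, that is, over $t=\infty,0,\alpha,\beta'$.
\item $\mathcal S_2$ is obtained from the Weierstrass family
\[y^2+(1-t)xy-ty=x^3-tx^2,\]
for which $\Delta=t^5(t^2-11t-1)$ and $c_4\equiv(t+1)^4\pmod 2$. Its singular fibres are nodal. Over $t=0$ and $t=\infty$ the total space has singularities $uv=\tau^5$, where $\tau$ is a local coordinate, and we resolve these in the usual way. The singular fibres of $\mathcal S_2$ are then $5$-gons over $\infty,0$ and $1$-gons over $\alpha,\beta$.
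\end{enumerate}
We call these four sections of $\PP^1_W$ the \emph{cusps} of $\mathcal S_i$.
\end{construction}

We use the classical modular interpretations of these families; see \cite{DR}, \cite{KM}. Away from its cusps, $\mathcal S_1$ is the universal elliptic curve over $W$-schemes with a basis of the $3$-torsion of fixed Weil pairing. Likewise, $\mathcal S_2$ is the universal elliptic curve with a point of exact order $5$.

Write $S_i=\mathcal S_i\otimes k$. Each has a section and a discriminant of degree $12$, so
\begin{equation}\label{rational}
\mathrm Rf_{i*}\cO_{S_i}=\cO\oplus\cO(-1)[-1],\qquad\omega_{S_i}=f_i^*\cO(-1).
\end{equation}
By Castelnuovo's criterion $S_i$ is rational, and so $\rH^b(S_i,\Omega^a)=0$ for $a\ne b$. Every section of $f_i$ has normal bundle $\cO(-1)$.

\subsection{Rigidity of the cusps}

\begin{proposition}\label{rigidity}
Let $f\colon S_A\to\PP^1_A$ be a lift of $f_i\colon S_i\to\PP^1_k$. Suppose that any two nodes in the same fibre of $f_i$ have the same critical value. Then an automorphism of $\PP^1_A$ lifting the identity carries the four critical values to the cusps of $\mathcal S_i$.
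\end{proposition}

\begin{proof}
Let $U_A\subset\PP^1_A$ be the complement of the critical values. Sections of $f_i$ lift to $S_A$, since their normal bundles have no $\rH^1$. In particular, $f^{-1}(U_A)$ is an elliptic curve over $U_A$, with origin $O_A$.

We first lift the level structure. By hypothesis, the fibre of $f$ over a critical value has local equation $uv=0$ at each of its nodes. Hence every irreducible component of a singular fibre of $f_i$ lifts to a relative Cartier divisor on $S_A$. Let $P$ be an $N$-torsion section of $f_i$. Then $N(P-O)$ is linearly equivalent to a combination of these components. As $\rH^1(S_i,\cO)=0$, the map $\Pic(S_A)\to\Pic(S_i)$ is injective, and the same relation holds between the lifted divisors. So $\cO(N(P_A-O_A))$ is trivial on $f^{-1}(U_A)$, and $P_A$ is $N$-torsion there.

The modular interpretation now gives a map $g\colon U_A\to\PP^1_A$ lifting the inclusion, along which $\mathcal S_i$ pulls back to $f^{-1}(U_A)$. It remains to extend $g$ over a critical value $c$. Let the fibre there be an $n$-gon, so that $n\in\{1,3,5\}$ is invertible in $W$. By \eqref{jq}, there is a formal coordinate $\tau$ along the corresponding cusp of $\mathcal S_i$ with $1/j=\tau^n$.

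Let $z$ be a coordinate along $c$. Elements of $A((z))$ reducing into $zk[[z]]$ are topologically nilpotent, so $g^*\tau$ is a well-defined element of $A((z))$. It reduces to a uniformiser of $k[[z]]$. Applying \eqref{jq} to $f$ gives
\[(g^*\tau/z)^n\in A[[z]]^\times.\]
An $n$th root of a unit lifts uniquely along a nilpotent thickening, both in $A[[z]]$ and in $A((z))$. Therefore $g^*\tau/z\in A[[z]]^\times$. Thus $g$ extends over $c$ and sends it to the cusp. The resulting endomorphism of $\PP^1_A$ lifts the identity, so it is an automorphism.
\end{proof}

\section{The threefold}\label{s4}

\subsection{Construction}
By \eqref{four}, the surfaces $\mathcal S_1$ and $\mathcal S_2$ have the same cusps over $W_2$. Put
\[V_2=(\mathcal S_1\times_{\PP^1}\mathcal S_2)\otimes W_2,\qquad V=V_2\otimes k.\]
The scheme $V_2$ is smooth over $W_2$ except at the $15+15+3+3=36$ points $(x,y)$ where both $x$ and $y$ are nodes. At such a point its equations are $uv=t-c=u'v'$, so it is \'etale locally isomorphic to $Q_{W_2}$.

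For each of these points, choose an \'etale neighbourhood with a single singular point and an \'etale map to $Q_{W_2}$. Pull back $\widetilde Q\to Q$ and glue to the smooth locus of $V_2$. This gives a smooth proper algebraic space $Y_2/W_2$. We define $Y=Y_2\otimes k$.

In $M=S_1\times S_2$, the threefold $V$ is the preimage of the diagonal of $\PP^1\times\PP^1$. By \eqref{rational} it is an anticanonical divisor, so $\omega_V$ is trivial. Since $Y\to V$ is small, $\omega_Y$ is trivial too. Writing $f\colon V\to\PP^1$ for the projection, the K\"unneth formula gives
\[\mathrm Rf_*\cO_V=\cO\oplus\cO(-1)^{\oplus2}[-1]\oplus\cO(-2)[-2].\]
Together with \eqref{local}, this shows that $Y$ is a Calabi--Yau threefold.

\subsection{Lifts of the fibre product}

\begin{proposition}\label{product}
Every lift $V_A$ of $V$ has the form $S_{1,A}\times_{\PP^1_A}S_{2,A}$ for some lifts $S_{i,A}\to\PP^1_A$ of the fibrations $f_i$.
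\end{proposition}

\begin{proof}
We have $\rT_M(-V)\simeq\Omega^3_M$, and $\rH^2(M,\Omega^3_M)=0$ by the K\"unneth formula. By Lemma~\ref{costable}, $V_A$ is a relative Cartier divisor in a lift $M_A$.

Since $\omega_{S_i}^{-1}$ is effective, $\rH^2(S_i,\rT)^\vee=\rH^0(S_i,\Omega^1\otimes\omega)$ vanishes, so each $S_i$ is unobstructed. Moreover $\rH^1(M,\rT)=\rH^1(S_1,\rT)\oplus\rH^1(S_2,\rT)$. By induction on the length of $A$, it follows that $M_A=S_{1,A}\times_AS_{2,A}$ for some lifts $S_{i,A}$. As $\rH^1(M,\cO)=0$, the divisor $V_A$ is cut out by a section $\sigma_A$ of $\omega_{M_A/A}^{-1}$ lifting the equation $\sigma$ of $V$.

The anticanonical pencil of $S_i$ need not extend to an arbitrary lift, but the existence of $\sigma_A$ forces it to. Indeed, by \eqref{rational} the cohomology groups of $\omega_{S_i}^{-1}$ have dimensions $2,1,0$. Hence
\[\RG(S_{i,A},\omega^{-1})\simeq[A^2\xrightarrow{\ d_i\ }A],\qquad d_i\equiv0\bmod\fm_A.\]
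By the K\"unneth formula, $\sigma_A$ is an element of $A^2\otimes A^2$ killed by $d_1\otimes1$ and $1\otimes d_2$. Its reduction is the equation of the diagonal, which is a nondegenerate tensor. So $\sigma_A$ is nondegenerate, and $d_1=d_2=0$.

Both pencils therefore lift. We may lift their bases so that $\sigma_A$ is again the equation of the diagonal, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(1) If $4=0$ in $A$, then $Y_2\otimes_{W_2}A$ is a lift of $Y$.

Conversely, let $Y_A$ be a lift, and let $V_A$ be the lift of $V$ given by Lemma~\ref{contract}. Write $V_A=S_{1,A}\times_{\PP^1_A}S_{2,A}$ as in Proposition~\ref{product}. At a node $(x,y)$, its local equation is
\[uv-u'v'=c_y-c_x.\]
The subscheme defined by the third Fitting ideal of $\Omega^1_{V_A/A}$ is therefore $\Spec A/(c_y-c_x)$ at this point. By Lemma~\ref{contract} it is also $\Spec A$, and so $c_x=c_y$.

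This holds for every node $x$ of $S_1$ and every node $y$ of $S_2$ over the same point of $\PP^1_k$. Hence both fibrations satisfy the hypothesis of Proposition~\ref{rigidity}, and they have the same four critical values. We obtain an automorphism of $\PP^1_A$ which fixes $\infty,0,\alpha$ and sends $\beta'$ to $\beta$. It must be the identity, so $\beta=\beta'$ in $A$. By \eqref{four}, $4=0$ in $A$.

(2) Let $\xi$ be a vector field on $Y$, restricted to the smooth locus of $V$. Since $V$ is normal and $f_*\cO_V=\cO$, the section $\mathrm df(\xi)$ is pulled back from a vector field on $\PP^1$. Each singular fibre contains smooth points of $V$ at which $\mathrm df=0$. The vector field on $\PP^1$ thus has four zeros and vanishes, so $\xi$ is vertical. The locus where $f$ is smooth has complement of codimension $2$, and on it the vertical tangent bundle is $f^*\cO(-1)^{\oplus2}$. Hence $\xi=0$.

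It follows that $\rH^0(Y,\Omega^2)=0$, and by Serre duality $\rH^3(Y,\Omega^1)=0$. Since also $\rH^1(Y,\cO)=\rH^2(Y,\cO)=0$, the only differentials in the conjugate spectral sequence which could be nonzero are
\[\rH^1(Y,\Omega^1)\to\rH^3(Y,\cO)\qquad\text{and}\qquad\rH^0(Y,\Omega^3)\to\rH^2(Y,\Omega^2).\]
A lift to $W_2$ splits $\tau_{\le1}F_*\Omega^\bullet_Y$ by \cite[Th\'eor\`eme~2.1]{DI}, whose proof applies to algebraic spaces using \'etale covers. So the first map is zero. The second is its transpose under the self-duality of $F_*\Omega^\bullet_Y$, so it is zero as well. The conjugate spectral sequence therefore degenerates, and comparing dimensions, so does the Hodge--de Rham spectral sequence.
\end{proof}

\section{Obstructions and the third Betti number}

We now let $p$ be arbitrary, and fix a projective Calabi--Yau threefold $X/k$. Writing $(-)^\wedge$ for derived $p$-completion, put
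\[N=\rH^1\bigl(\RG_{\text{\'et}}(X,\cO_X^\times)^\wedge\bigr)=\rH^2(X,\ZZ_p(1)).\]
Let $N_k\subset\rH^1(X,\Omega^1)$ be the $k$-span of $\dlog N$. Serre duality pairs $\rH^1(X,\Omega^1)$ perfectly with the obstruction space $\rH^2(X,\rT)$.

\subsection{Logarithmic classes}

\begin{lemma}\label{kill}
Let $X_A$ be a lift of $X$, and let $A'\to A$ be a surjection with kernel of length one. Then the obstruction $o\in\rH^2(X,\rT)$ to lifting $X_A$ to $A'$ is orthogonal to $N_k$.
\end{lemma}

\begin{proof}
By \cite[III.2.1.3.3]{Ill71}, $o$ is the composite
\[\Omega^1_{X_A/A}\longrightarrow\rL_{A/A'}\otimes_A\cO_{X_A}[1]\longrightarrow\cO_X[2],\]
where the first map is the boundary in the transitivity triangle. So $o$ annihilates the image of $\rH^1(X_A,\rL_{X_A/A'})$ in $\rH^1(X,\Omega^1)$. We show that this image contains $\dlog N$.

The sheaf $1+\fm_A\cO_{X_A}$ is a finite iterated extension of copies of $\cO_X$. Its cohomology is therefore derived $p$-complete and vanishes in degree $2$. Hence every element of $N$ lifts to $\rH^1(\RG_{\text{\'et}}(X_A,\cO^\times)^\wedge)$.

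For an abelian group $G$ one has $\rL_{A'[G]/A'}\simeq A'[G]\otimes^{\rL}_{\ZZ}G$. The ring map $A'[\cO^\times]\to\cO$ thus gives a map $\cO_{X_A}^\times\to\rL_{X_A/A'}$ refining $\dlog$. As $p$ is nilpotent in $A'$, the complex $\RG(X_A,\rL_{X_A/A'})$ is derived $p$-complete. The induced map on cohomology therefore factors through $\RG_{\text{\'et}}(X_A,\cO^\times)^\wedge$, which proves the claim.
\end{proof}

\begin{lemma}\label{count}
We have $\dim_kN_k=b_2+h^0(\Omega^1_X)$.
\end{lemma}

\begin{proof}
The sequence $0\to\cO\to F_*\cO\to\mathrm B^1\to0$ gives $\rH^0(\mathrm B^1)=\rH^1(\mathrm B^1)=0$. So the Cartier operator $C\colon\rH^i(\mathrm Z^1)\to\rH^i(\Omega^1)$ is bijective for $i=0$ and injective for $i=1$. Let $\iota\colon\mathrm Z^1\to\Omega^1$ be the inclusion, and consider the exact sequence of \'etale sheaves
\[0\to\Omega^1_{\log}\to\mathrm Z^1\xrightarrow{\ \iota-C\ }\Omega^1\to0,\qquad\Omega^1_{\log}\simeq\cO^\times/p.\]
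For dimension reasons, all global $1$-forms are closed, and $C$ is a semilinear automorphism of $\rH^0(\Omega^1)$. Consequently $\dim_{\mathbf F_p}\rH^0(\Omega^1_{\log})=h^0(\Omega^1)$, and $\rH^1(\Omega^1_{\log})$ injects into $\rH^1(\mathrm Z^1)$.

We claim that $\rH^1(\Omega^1_{\log})\otimes k\to\rH^1(\Omega^1)$ is injective. Otherwise, choose $\mathbf F_p$-independent classes $x_i$ and a shortest relation $\sum a_i\iota(x_i)=0$, with $a_1=1$. Since $\iota(x_i)=C(x_i)$, we have $C(\sum a_i^px_i)=0$, so $\sum a_i^px_i=0$ in $\rH^1(\mathrm Z^1)$. Applying $\iota$ and using minimality gives $a_i^p=a_i$ for all $i$. This contradicts the independence of the $x_i$.

Now $N/p$ embeds in $\rH^1(\Omega^1_{\log})$, so $\dim_kN_k=\dim_{\mathbf F_p}N/p$. In particular, the derived $p$-complete module $N$ is finitely generated. Since $\Pic^0(X)=0$, we have $\rH^1(X,\ZZ_p(1))=0$, and hence $N[p]\cong\rH^0(\Omega^1_{\log})$. It remains to show that $N$ has rank $b_2$.

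By \cite[II.5.5]{Ill79}, this rank is the multiplicity of the slope $1$ in $\rH^2_{\mathrm{cris}}(X/W)[1/p]$. The part of slope less than $1$ is $\rH^2(X,W\cO)[1/p]$ by \cite[II.3.5]{Ill79}, and this vanishes because $\rH^1(\cO)=\rH^2(\cO)=0$. Hard Lefschetz and Poincar\'e duality make the slopes symmetric about $1$, so they all equal $1$. Finally, crystalline and $\ell$-adic Betti numbers agree; for this and hard Lefschetz, see \cite{KMe}.
\end{proof}

\subsection{Counting equations}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $e$ be the dimension of $N_k^\perp\subset\rH^2(X,\rT)$. Lemma~\ref{count} and Serre duality give $e=h^2(\rT)-b_2-h^3(\rT)$. Since $c_1=0$ and $b_1=0$, Riemann--Roch gives
\[\chi(\rT)=\tfrac12c_3(X)=1+b_2-\tfrac12b_3.\]
Hence $h-e=h^0(\rT)-\chi(\rT)+b_2=\delta(X)$.

Write $R=P/J$, where $P=W[[t_1,\dots,t_h]]$ has maximal ideal $\fm$ and $J\subset(p)+\fm^2$. Choose $\nu$ with $J\cap\fm^\nu\subset\fm J$, and put $A=P/(J+\fm^\nu)$. A nonzero functional $\lambda$ on $J/\fm J$ determines a quotient $A'$ of $P$ which is an extension of $A$ by $k$. The obstruction $o_\lambda$ to lifting the versal family from $A$ to $A'$ is linear in $\lambda$, and lies in $N_k^\perp$ by Lemma~\ref{kill}.

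Suppose $o_\lambda=0$. By versality, $R\to A$ lifts to a map $R\to A'$. The induced map $P\to A'$ differs from the quotient map by a $W$-derivation $P\to k$. Such a derivation kills $(p)+\fm^2$, so the quotient map kills $J$, contradicting $\lambda\ne0$. Thus $\lambda\mapsto o_\lambda$ is injective and $J$ is generated by $e$ elements. With Krull's height theorem, this proves (1).

For (2), note that every component of $\Spec R$ has dimension at least $\delta(X)+1$. A component of $\Spec R/p$ of dimension $\delta(X)$ therefore lies in a component of $\Spec R$ on which $p$ is not nilpotent. We obtain a local map from $R$ to a discrete valuation ring finite over $W$, and hence a formal lift of $X$. Since $\rH^2(X,\cO)=0$, an ample line bundle extends to it, and Grothendieck's existence theorem algebraises it.

If $\dim R/p=\delta(X)$, then $p,f_1,\dots,f_e$ is a regular sequence in $P$. So $R$ is a complete intersection on which $p$ is a nonzerodivisor.
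\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Suppose $X$ lifts to characteristic $0$. As above, we may take the lift to be projective. Its canonical bundle is trivial because $\rH^1(X,\cO)=0$. The generic fibre therefore has $h^{3,0}=1$, and smooth proper base change gives $b_3\ge2$.

Conversely, suppose $b_3\neq0$. Then $\delta(X)$ is an integer greater than $-1$, and $\delta(X)\le\dim R/p=0$ by Theorem~\ref{B}(1). So $\delta(X)=0$, which forces $b_3=2$ and $h^0(\rT_X)=0$. Theorem~\ref{B}(2) shows that $X$ lifts and that $R$ is flat over $W$. It is finite over $W$ because $R/p$ is Artinian.
\end{proof}

\end{document}
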